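# Recursions, coarse schemes and diffusion approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article gives a short proof of Kelly's diffusion approximation theorem for stochastic recursions. The theorem turns a limit theorem for the partial sums and iterated sums of the noise, together with moment bounds, into weak convergence of the recursion to an SDE. We show that the recursion stays close to a Milstein scheme on a fixed coarse grid. That scheme is a continuous function of finitely many values of the noise, so its limit is immediate. The comparison rests on one inequality for merging two blocks of steps, which becomes linear after taking a logarithm. Apart from calculus and elementary probability, only textbook Itô theory is used. There are no rough differential equations and there is no compactness argument.

## 1. Introduction

The subject of this article is the limit as $n\to\infty$ of the $\mathbb R^e$-valued recursion

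$$
Y^n_{j+1}=Y^n_j+V(Y^n_j)\xi^n_j+\mathbb V(Y^n_j):\Xi^n_j+r^n_j,\qquad Y^n_0=\eta. \tag{1.1}
$$

Here $\eta$ is fixed, $\xi^n_j\in\mathbb R^d$ and $\Xi^n_j\in\mathbb R^{d\times d}$ are random, $r^n_j$ is a small error, and the colon is the matrix inner product. The coefficient $V:\mathbb R^e\to\mathbb R^{e\times d}$ determines $\mathbb V$ through

$$
\mathbb V:(x\otimes x')=DV[Vx]\,x',\qquad x,x'\in\mathbb R^d, \tag{1.2}
$$

where $DV[w]$ is the derivative of $V$ in the direction $w$.

Time is measured by a partition $\mathcal P_n=\{0=\tau^n_0<\dots<\tau^n_{N_n}=T\}$ with mesh size $\Delta_n$. Write $\tau^n(t)$ for the last mesh point in $[0,t]$, and set $Y^n(t)=Y^n_k$ when $\tau^n(t)=\tau^n_k$. If also $s\le t$ and $\tau^n(s)=\tau^n_l$, set

$$
X^n(s,t)=\sum_{l\le j<k}\xi^n_j,\qquad 
\mathbb X^n(s,t)=\sum_{l\le i<j<k}\xi^n_i\otimes\xi^n_j+\sum_{l\le j<k}\Xi^n_j .
$$

We abbreviate $X^n(t)=X^n(0,t)$ and $\mathbb X^n(t)=\mathbb X^n(0,t)$. Splitting the sums at a time $u\in[s,t]$ gives Chen's relations

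$$
\begin{aligned}
X^n(s,t)&=X^n(s,u)+X^n(u,t),\\
\mathbb X^n(s,t)&=\mathbb X^n(s,u)+\mathbb X^n(u,t)+X^n(s,u)\otimes X^n(u,t).
\end{aligned}\tag{1.3}
$$

Kelly [9] proved that, under moment bounds, the limit of $(X^n,\mathbb X^n)$ determines the limit of $Y^n$. The noise need not have any mixing or martingale property.

**Example 1.1 (Euler scheme).** If the $\xi^n_j$ are Brownian increments and $\Xi^n_j=0$, then $\mathbb X^n$ is a Riemann sum for an Itô integral, and the limit of $Y^n$ solves an Itô equation.

**Example 1.2 (Fast–slow systems).** If $\xi^n_j=n^{-1/2}v(\omega_j)$, where $(\omega_j)$ is an orbit of a chaotic map, the limiting integral is in general of neither Itô nor Stratonovich type. The correction is read off from the limit of $\mathbb X^n$; see [10].

### 1.1. Diffusion approximations using coarse schemes

The proof in [9] interpolates $(X^n,\mathbb X^n)$ with the help of Carnot–Carathéodory geodesics and compares $Y^n$ with the solution of a rough differential equation. It then uses a Kolmogorov criterion, compactness in a space of rough paths, continuity of the solution map [12], and the agreement of rough and stochastic equations.

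Friz and Zhang [8] avoid comparing with a continuous equation by developing rough differential equations with jumps. They also reduce the number of moments from $6+$ to $2+$; see [5, 6] for the applications to fast–slow systems. Stability estimates in purely discrete form appear in [2]. Kifer [11] gives direct proofs, modelled on rough path estimates, of almost sure approximations for weakly dependent noise. These approaches all estimate how a solution changes when one driving signal is replaced by another.

We never compare two driving signals pathwise. For $I=(s,t]$, define the map

$$
F^n_I(y)=y+V(y)X^n(s,t)+\mathbb V(y):\mathbb X^n(s,t). \tag{1.4}
$$

The *coarse scheme* on a grid $0=t_0<t_1<\dots<t_k=T$ is the path $Z$ that is constant on each $[t_i,t_{i+1})$ and satisfies

$$
Z(0)=\eta,\qquad Z(t_{i+1})=F^n_{(t_i,t_{i+1}]}(Z(t_i)). \tag{1.5}
$$

Let $Z^{n,m}$ be this scheme on the grid $t_i=iT2^{-m}$, and let $Z^m$ be the same scheme driven by the limiting noise. The proof has three steps.

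1. For large $m$, $Y^n$ is close to $Z^{n,m}$ with high probability, uniformly in large $n$.
2. For fixed $m$, $Z^{n,m}\Rightarrow Z^m$ by the continuous mapping theorem.
3. As $m\to\infty$, the Milstein scheme $Z^m$ converges to the solution of the SDE, by Gronwall's inequality.

Several ingredients are borrowed. The order of limits is that of [3, Theorem 3.2]. Comparing a fine scheme with a coarse one through a local error bound, a Lipschitz bound and a telescoping sum is Davie's method [7, Lemma 3.4 and Remarks 2 and 4]. Identity (4.6) below is a form of his identity (12), and he uses a recursion over dyadic scales in [7, Theorem 3.6]. Estimating compositions of maps in $C^1$ is the viewpoint of Bailleul [1]; see also [4]. Sums of increments over dyadic levels are familiar from Besov-type criteria.

What we add is the route above and the logarithmic inequality of Lemma 4.1. In [1] and [7, Lemma 3.4], the local error is first bounded on short intervals, by an induction with tuned constants, and a second argument then treats the derivative. Here one linear recursion gives both bounds on all of $[0,T]$ and absorbs the errors $r^n_j$. It involves only the intervals of one binary tree, so Markov's inequality replaces the Hölder or $p$-variation estimates on the noise.

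The article is arranged as follows. Section 2 states the results. Section 3 proves the classical step 3. Section 4 proves step 1, and Section 5 concludes.

## 2. The main results

For an integer $k\ge1$ and $0<\kappa\le1$, let $C_b^{k+\kappa}$ be the class of bounded functions with $k$ bounded derivatives, the last of which is $\kappa$-Hölder. For $\kappa=1$ this means Lipschitz, so our $C_b^3$ contains the usual one.

**Theorem 2.1.** *Let $2<p\le3$, $\gamma>1/p$, $\lambda>1$ and $V\in C_b^p$. Let $Y^n$ satisfy (1.1), and assume the following, with constants independent of $n$.*

1. *$\Delta_n\to0$, $N_n\Delta_n\lesssim1$ and $|r^n_j|\lesssim\Delta_n^\lambda$.*
2. *For all $s\le t$ in $\mathcal P_n$,*
$$
\mathbf E|X^n(s,t)|^p+\mathbf E|\mathbb X^n(s,t)|^{p/2}\lesssim(t-s)^{p\gamma}. \tag{2.1}
$$
3. *$(X^n,\mathbb X^n)\to(X,\mathbb X)$ in finite-dimensional distributions, where $X$ is a continuous semi-martingale and, for some $\nu\in\mathbb R^{d\times d}$,*
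$$
\mathbb X(t)=\int_0^tX\otimes\circ\,dX+\nu t .
$$

*Then $Y^n\Rightarrow Y$ in the sup-norm topology, where*

$$
dY=V(Y)\circ dX+\mathbb V(Y):\nu\,dt,\qquad Y(0)=\eta. \tag{2.2}
$$

**Remark 2.1.** The case $p=3$ contains [9, Theorem 2.1]. That theorem assumes (2.1) with an exponent $q>6$ in place of $p$ and with $\gamma>1/3+1/q$. By Jensen's inequality, this implies (2.1) for $p=3$. The conditions on $V$ and on the partitions are the standing assumptions of [9, Section 4 and (5.1)]. In $\mathbb X^n$ we put the earlier increment first, as Chen's relations require and as in [9, Section 3.1]; the factors are transposed in [9, (2.4)].

**Remark 2.2.** If $\gamma=1/2$, then $p$ may be arbitrarily close to $2$. This recovers the condition $V\in C^{2+}$ of [9, Remark 2.2] and the $2+$ moment condition of [8]. A drift term and unbounded coefficients are treated in Section 5.

The tool behind Theorem 2.1 is a deterministic approximation theorem. A *tree of depth $M$ for $\mathcal P_n$* is a sequence of families of intervals $\mathcal D_0,\dots,\mathcal D_M$ such that:

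- $\mathcal D_0=\{(0,T]\}$;
- $\mathcal D_{\ell+1}$ is obtained by cutting every $(s,t]\in\mathcal D_\ell$ into two nonempty intervals $(s,u]$ and $(u,t]$;
- each interval of $\mathcal D_M$ contains at most one point of $\mathcal P_n$.

Let $Z^{n,m}$ be the coarse scheme on the endpoints of $\mathcal D_m$. When the first $m$ rounds of cuts are at midpoints, this is the scheme of Section 1.1. For $I=(s,t]$ and a fixed $\rho\in(0,1)$, put

$$
a_I=|X^n(s,t)|+|\mathbb X^n(s,t)|^{1/2},\qquad A_\ell=\Big(\sum_{I\in\mathcal D_\ell}a_I^p\Big)^{1/p},
$$

$$
K_n=\sum_{\ell=0}^M\rho^{-\ell}A_\ell+\rho^{-M}\sum_j|r^n_j| .
$$

**Theorem 2.2.** *Let $2<p\le3$ and $V\in C_b^p$. If $K_n\le K$, then*

$$
\|Y^n-Z^{n,m}\|_\infty\le C_K\,\rho^m\qquad\text{for }0\le m\le M,
$$

*where $C_K$ depends only on $K$, $V$, $p$ and $\rho$.*

## 3. The Milstein scheme for a semi-martingale

The result of this section is classical, and we prove it for completeness. Besides Doob's inequality, we use two textbook facts about a continuous semi-martingale $S$.

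- If $G$ is bounded and Lipschitz, then $dY=G(Y)\,dS$, $Y(0)=\eta$, has a unique solution [13, Theorem IX.2.1].
- If progressively measurable integrands tend to zero pointwise and are dominated by a continuous adapted process, then their integrals against $S$ tend to zero in probability, uniformly on $[0,T]$ [13, Theorem IV.2.12].

For $(X,\mathbb X)$ as in Theorem 2.1, define

$$
X(s,t)=X(t)-X(s),\qquad \mathbb X(s,t)=\mathbb X(t)-\mathbb X(s)-X(s)\otimes X(s,t). \tag{3.1}
$$

By (1.3), the same formulas hold for $(X^n,\mathbb X^n)$. Let $Z^m$ be given by (1.4) and (1.5) on the grid $t_i=iT2^{-m}$, with $(X,\mathbb X)$ in place of $(X^n,\mathbb X^n)$.

**Lemma 3.1.** *As $m\to\infty$, $\|Z^m-Y\|_\infty\to0$ in probability.*

*Proof.* Put $Q(t)=\frac12[X,X]_t+\nu t$, $S=(X,Q)$ and $G=(V,\mathbb V)$. Then $G$ is bounded and Lipschitz. In Itô form, (2.2) reads $dY=G(Y)\,dS$, and

$$
\mathbb X(s,t)=\int_s^tX(s,u)\otimes dX(u)+Q(t)-Q(s).
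$$

Write $\underline t$ for the last grid point in $[0,t]$. Summing the steps of the scheme gives $Z^m=\eta+\int_0^\cdot G(Z^m)\,dS+H^m$, where

$$
H^m(t)=\int_0^t\mathbb V(Z^m(u)):\big(X(\underline u,u)\otimes dX(u)\big)-V(Z^m(t))X(\underline t,t)-\mathbb V(Z^m(t)):\mathbb X(\underline t,t).
$$

By uniform continuity, $X(\underline t,t)$ and $\mathbb X(\underline t,t)$ tend to zero uniformly in $t$. Also $|X(\underline t,t)|\le2\sup_{u\le t}|X(u)|$. Hence $\|H^m\|_\infty\to0$ in probability. It remains to treat

$$
J^m=Z^m-Y-H^m=\int_0^\cdot\big(G(Z^m)-G(Y)\big)\,dS .
$$

Let $\Lambda(t)$ be the sum of $t$, the trace of $[S,S]_t$, and the variation on $[0,t]$ of the finite variation part of $S$. Fix $k,\varepsilon>0$. For $v\le k$, set

$$
\sigma_v=T\wedge\inf\{t:\Lambda(t)\ge v\text{ or }|H^m(t)|>\varepsilon\},\qquad \varphi(v)=\mathbf E\sup_{t\le\sigma_v}|J^m(t)|^2 .
$$

The Doob and Cauchy–Schwarz inequalities, followed by the substitution $w=\Lambda(u)$, give

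$$
\varphi(v)\lesssim\mathbf E\int_0^{\sigma_v}|G(Z^m)-G(Y)|^2\,d\Lambda\lesssim\int_0^v\big(\varepsilon^2+\varphi(w)\big)\,dw,
$$

with constants depending only on $k$ and $G$. Here we used that $|H^m(u)|\le\varepsilon$ and $u=\sigma_{\Lambda(u)}$ for $u<\sigma_v$. The first inequality shows that $\varphi$ is bounded, so Gronwall's inequality gives $\varphi(k)\le c_k\varepsilon^2$. Thus, for $\theta>0$,

$$
\mathbf P(\|J^m\|_\infty>\theta)\le c_k\varepsilon^2\theta^{-2}+\mathbf P(\|H^m\|_\infty>\varepsilon)+\mathbf P(\Lambda(T)\ge k).
$$

Let $m\to\infty$, then $\varepsilon\to0$, then $k\to\infty$. ∎

## 4. Properties of recursions

### 4.1. Merging two blocks

In Sections 4.1 and 4.2 we fix $n$ and a realization of the noise, and drop the superscript $n$. Constants depend only on $K$, $V$, $p$ and $\rho$.

For a $C^1$ function $f$ on $\mathbb R^e$, write $\|f\|=\|f\|_\infty+\|Df\|_\infty$, with the operator norm on $Df$. The product and chain rules give

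$$
\|fg\|\lesssim\|f\|\,\|g\|,\qquad \|g\circ\phi\|\le\|g\|\max(1,\|D\phi\|_\infty). \tag{4.1}
$$

If $g\in C_b^{1+\kappa}$, then also

$$
\|g\circ\phi-g\circ\psi\|\le C_g\big(\|\phi-\psi\|+\|D\psi\|_\infty\|\phi-\psi\|^\kappa\big), \tag{4.2}
$$

because the derivative of $g\circ\phi-g\circ\psi$ is $Dg(\phi)(D\phi-D\psi)+(Dg(\phi)-Dg(\psi))D\psi$. We use (4.2) for $g=V$ with $\kappa=1$, and for $g=DV$ and $g=\mathbb V$ with $\kappa=p-2$.

For $I=(s,t]$, let $\Phi_I$ be the composition, in time order, of the maps

$$
y\mapsto y+V(y)\xi_j+\mathbb V(y):\Xi_j+r_j\qquad\text{with }\tau_{j+1}\in I.
$$

Each $r_j$ is treated as a constant vector, and an empty composition is the identity. Thus $Y(t)=\Phi_I(Y(s))$. We measure the cost of replacing all these steps by the single step $F_I$ by

$$
\delta_I=\log\big(1+\|\Phi_I-F_I\|\big).
$$

**Lemma 4.1.** *Let $I=(s,t]$ be cut into $I_1=(s,u]$ and $I_2=(u,t]$. If $a=\max(a_{I_1},a_{I_2})\le K$, then*

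$$
\delta_I\le(1+Ca)(\delta_{I_1}+\delta_{I_2})+Ca^p .
$$

*Proof.* Let $\Phi_i,F_i,X_i,\mathbb X_i$ be the objects attached to $I_i$. Put $\varepsilon_i=\|\Phi_i-F_i\|$ and $f=F_1-\mathrm{id}=VX_1+\mathbb V:\mathbb X_1$, so that $\|f\|\lesssim a$. We estimate the three terms of

$$
\Phi_I-F_I=(\Phi_2-F_2)\circ\Phi_1+(F_2\circ\Phi_1-F_2\circ F_1)+(F_2\circ F_1-F_I). \tag{4.3}
$$

Since $\|D\Phi_1\|_\infty\le1+Ca+\varepsilon_1$, (4.1) gives

$$
\|(\Phi_2-F_2)\circ\Phi_1\|\le\varepsilon_2(1+Ca+\varepsilon_1). \tag{4.4}
$$

Since $F_2=\mathrm{id}+VX_2+\mathbb V:\mathbb X_2$ and $\|DF_1\|_\infty\lesssim1$, (4.2) gives

$$
\begin{aligned}
\|F_2\circ\Phi_1-F_2\circ F_1\|&\le\varepsilon_1+Ca\varepsilon_1+Ca^2(\varepsilon_1+\varepsilon_1^{p-2})\\
&\le(1+Ca)\varepsilon_1+Ca^p .
\end{aligned}\tag{4.5}
$$

The last step holds because $a^2\varepsilon_1^{p-2}$ is at most $a^p$ if $\varepsilon_1\le a$, and at most $a^{p-1}\varepsilon_1$ otherwise.

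For the third term, (1.3) and (1.2) give

$$
\begin{aligned}
F_2\circ F_1-F_I&=\big(V\circ F_1-V-DV[VX_1]\big)X_2+(\mathbb V\circ F_1-\mathbb V):\mathbb X_2\\
&=\int_0^1\big(DV\circ(\mathrm{id}+\theta f)-DV\big)[f]\,X_2\,d\theta\\
&\qquad+DV[\mathbb V:\mathbb X_1]\,X_2+(\mathbb V\circ F_1-\mathbb V):\mathbb X_2 .
\end{aligned}\tag{4.6}
$$

By (4.2) with $\psi=\mathrm{id}$, both $DV\circ(\mathrm{id}+\theta f)-DV$ and $\mathbb V\circ F_1-\mathbb V$ have norm $\lesssim a^{p-2}$. So the last three terms of (4.6) have norms $\lesssim a^p$, $a^3$ and $a^p$, and $\|F_2\circ F_1-F_I\|\lesssim a^p$.

Put $x=\varepsilon_1+\varepsilon_2+\varepsilon_1\varepsilon_2$. Adding the three bounds and using Bernoulli's inequality, we obtain

$$
1+\|\Phi_I-F_I\|\le1+(1+Ca)x+Ca^p\le(1+x)^{1+Ca}\exp(Ca^p).
$$

Since $1+x=(1+\varepsilon_1)(1+\varepsilon_2)$, taking logarithms proves the lemma. ∎

### 4.2. Comparison with the coarse scheme

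*Proof of Theorem 2.2.* The hypothesis gives $A_\ell\le K\rho^\ell$ and $\sum_j|r_j|\le K\rho^M$. Let $U_\ell=\sum_{I\in\mathcal D_\ell}\delta_I$.

An interval $I\in\mathcal D_M$ contains at most one step, so $\Phi_I-F_I$ is zero or the corresponding constant $r_j$. Hence $U_M\le K\rho^M$. For $\ell<M$, summing Lemma 4.1 over $\mathcal D_\ell$ gives

$$
U_\ell\le(1+CA_{\ell+1})U_{\ell+1}+CA_{\ell+1}^p\le(1+C\rho^\ell)U_{\ell+1}+C\rho^\ell .
$$

As $\prod_{\ell\ge0}(1+C\rho^\ell)<\infty$, iteration yields $U_\ell\lesssim U_M+\sum_{k\ge\ell}\rho^k\lesssim\rho^\ell$. In particular the $\delta_I$ are bounded, so $\|\Phi_I-F_I\|\lesssim\delta_I$. Since also $\|F_I-\mathrm{id}\|\lesssim a_I$, we conclude that

$$
\sum_{I\in\mathcal D_\ell}\|\Phi_I-F_I\|\lesssim\rho^\ell,\qquad \max_{I\in\mathcal D_\ell}\|\Phi_I-\mathrm{id}\|\lesssim\rho^\ell . \tag{4.7}
$$

Now let $s\le t$ be endpoints of intervals of $\mathcal D_M$. The maximal tree intervals contained in $(s,t]$ partition it, and at most two of them lie in any one level. Indeed, if there were three, the parent of the middle one would be contained in $(s,t]$. If $(s,t]$ lies within an interval of $\mathcal D_m$, only levels $\ell\ge m$ occur. Composing the corresponding maps and using (4.7), we get

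$$
\|D\Phi_{(s,t]}\|_\infty\le\prod_{\ell\ge0}(1+C\rho^\ell)^2\lesssim1, \tag{4.8}
$$

$$
\|\Phi_{(s,t]}-\mathrm{id}\|_\infty\lesssim\sum_{\ell\ge m}\rho^\ell\lesssim\rho^m\qquad\text{if }(s,t]\subset I\in\mathcal D_m. \tag{4.9}
$$

Write $I_i=(t_i,t_{i+1}]$ for the intervals of $\mathcal D_m$, and $z_i$ for the value of the coarse scheme at $t_i$. Telescoping gives

$$
Y(t_k)-z_k=\sum_{i<k}\Big(\Phi_{(t_{i+1},t_k]}\big(\Phi_{I_i}(z_i)\big)-\Phi_{(t_{i+1},t_k]}\big(F_{I_i}(z_i)\big)\Big).
$$

By (4.8) and (4.7), $|Y(t_k)-z_k|\lesssim\rho^m$ for every $k$.

Finally, a time $t\in(t_k,t_{k+1})$ lies in some $(s,u]\in\mathcal D_M$ with $(s,u]\subset I_k$. This interval contains at most one mesh point, so $Y(t)$ equals $Y(s)$ or $Y(u)$. By (4.9), $|Y(t)-Y(t_k)|\lesssim\rho^m$, and hence $|Y(t)-z_k|\lesssim\rho^m$. ∎

### 4.3. A moment criterion

We now choose the tree. Let $L_n=\lceil\log_2N_n\rceil$ and $M=2L_n$. In the first $L_n$ rounds, cut every interval at its midpoint. In the remaining $L_n$ rounds, cut an interval containing $k\ge2$ mesh points at the $\lceil k/2\rceil$-th of them, and cut any other interval at its midpoint. Since $N_n\le2^{L_n}$, each final interval contains at most one mesh point.

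**Lemma 4.2.** *Under assumptions 1 and 2 of Theorem 2.1, there is $\rho\in(0,1)$ such that $\sup_n\mathbf EK_n<\infty$ for these trees.*

*Proof.* We have $\Delta_n\lesssim1/N_n\lesssim2^{-L_n}$. For $I=(s,t]\in\mathcal D_\ell$, put $h_I=\tau^n(t)-\tau^n(s)$. Then

$$
h_I\le T2^{-\min(\ell,L_n)}+\Delta_n\lesssim2^{-\ell/2},\qquad \sum_{I\in\mathcal D_\ell}h_I=T .
$$

By Jensen's inequality and (2.1),

$$
\mathbf EA_\ell\lesssim\Big(\sum_{I\in\mathcal D_\ell}h_I^{p\gamma}\Big)^{1/p}\lesssim2^{-\ell(\gamma-1/p)/2}.
$$

Moreover, $\sum_j|r^n_j|\lesssim\Delta_n^{\lambda-1}\lesssim2^{-M(\lambda-1)/2}$. It suffices to take $\rho=2^{-\beta}$ with $0<2\beta<\min(\gamma-1/p,\lambda-1)$. ∎

## 5. Convergence of recursions

*Proof of Theorem 2.1.* All our paths are either continuous or step functions with jumps in a fixed countable set. They therefore lie in a separable subspace for the sup-norm, and no question of measurability arises. By the portmanteau theorem, it suffices to show that $\mathbf Eg(Y^n)\to\mathbf Eg(Y)$ whenever $|g|\le1$ and $g$ is $1$-Lipschitz for the sup-norm.

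Fix $m$ and $K$. Since $N_n\ge T/\Delta_n\to\infty$, we have $L_n\ge m$ for large $n$, and then $Z^{n,m}$ is the coarse scheme on the grid $t_i=iT2^{-m}$. By Theorem 2.2, Lemma 4.2 and Markov's inequality,

$$
|\mathbf Eg(Y^n)-\mathbf Eg(Z^{n,m})|\le C_K\rho^m+2\mathbf P(K_n>K)\le C_K\rho^m+c/K,
$$

where $c$ does not depend on $n$, $m$ or $K$.

By (1.4), (1.5) and (3.1), the path $Z^{n,m}$ is a continuous function of the finite vector $(X^n(t_i),\mathbb X^n(t_i))_{i\le2^m}$. The path $Z^m$ is the same function of $(X(t_i),\mathbb X(t_i))_{i\le2^m}$. Assumption 3 therefore gives $\mathbf Eg(Z^{n,m})\to\mathbf Eg(Z^m)$, and so

$$
\limsup_{n\to\infty}|\mathbf Eg(Y^n)-\mathbf Eg(Y)|\le C_K\rho^m+c/K+|\mathbf Eg(Z^m)-\mathbf Eg(Y)| .
$$

Let $m\to\infty$, using Lemma 3.1, and then let $K\to\infty$. ∎

**Remark 5.1 (Drift).** As in [9, Remark 2.3], one may add $W(Y^n_j)(\tau^n_{j+1}-\tau^n_j)$ to (1.1) and $W(Y)\,dt$ to (2.2), where $W\in C_b^{1+\kappa}$. We may assume $0<\kappa\le p-2$. Add $Wh_I$ to $F_I$ and $h_I^{1/(p-\kappa)}$ to $a_I$, so that $h_i\le a^{p-\kappa}\lesssim a^2$ in Lemma 4.1.

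By (4.2), the new term in (4.5) has norm $\lesssim a^{p-\kappa}(\varepsilon_1+\varepsilon_1^\kappa)\lesssim a\varepsilon_1+a^p$. The new terms in (4.6) are $DV[Wh_1]X_2$ and $(W\circ F_1-W)h_2$, both of norm $\lesssim a^p$. Lemma 4.2 holds with $\min(\gamma,1/(p-\kappa))$ in place of $\gamma$. Finally, append $t$ to $S$ and $W$ to $G$ in Lemma 3.1, and append the times $\tau^n(t_i)\to t_i$ to the finite vector above.

**Remark 5.2 (Unbounded coefficients).** It is enough that $V$ be locally of class $C^p$ and that (2.2) not explode on $[0,T]$. Choose $V_R\in C_b^p$ equal to $V$ on the ball of radius $R+1$, and define $Y^{n,R}$ and $Y^R$ with $V_R$ and the same noise and errors. These agree with $Y^n$ and $Y$ unless their sup-norms reach $R$. By Theorem 2.1,

$$
\limsup_n\mathbf P(\|Y^{n,R}\|_\infty\ge R)\le\mathbf P(\|Y^R\|_\infty\ge R)=\mathbf P(\|Y\|_\infty\ge R).
$$

The right side tends to zero as $R\to\infty$, so $Y^n\Rightarrow Y$.

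**Remark 5.3 (Other limits).** The semi-martingale hypothesis and the form of $\mathbb X$ were used only in Lemma 3.1. For any other limiting noise whose schemes $Z^m$ converge weakly to a continuous process $Y$, the same proof gives $Y^n\Rightarrow Y$.
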